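```latex
\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Om{\Omega}\def\R{\mathbb R}\def\qd{q^\dag}\def\ud{u^\dag}
\def\qb{q_\beta^\delta}\def\ep{\epsilon}\def\vp{\varphi}\def\ls{\lesssim}

\title{Optimal Convergence Rates of Tikhonov Regularizations for\\
Inverse Radiativity Problems with Vanishing States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tikhonov regularization for recovering the radiativity in elliptic and
parabolic equations from interior measurements of the state or of its gradient.
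The known rates for the $L^2$ penalty under Sobolev smoothness require a state
bounded away from zero. We remove this hypothesis and obtain explicit exponents,
with matching lower bounds, for states that vanish on the boundary or change sign.
For the elliptic problem, given any positive smoothness, a H\"older rate holds if
and only if the error of the a priori guess decays polynomially on the sublevel
sets of the state. For states of finite type and inactive constraints, we
characterize each rate below $\delta^{1/2}$, show that a nodal surface saturates
the method, and compute the optimal modulus of conditional stability for every
order of smoothness.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$, $d=2,3$, be a bounded connected $C^2$ domain, and let
$a\in W^{1,\infty}(\Om)$ have a positive lower bound. We consider the stationary model
\begin{equation}\label{ell}
-\nabla\cdot(a\nabla u)+qu=f\ \text{ in }\Om,\qquad u=g\ \text{ on }\partial\Om,
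\end{equation}
and the time-dependent model
\begin{equation}\label{par}
\partial_tu-\nabla\cdot(a\nabla u)+qu=f\ \text{ in }\Om\times(0,T),\qquad
u=g\ \text{ on }\partial\Om\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
The radiativity $q=q(x)$ is sought in
$K=\{q\in L^2(\Om):\underline q\le q\le\bar q\text{ a.e.}\}$, where
$0<\underline q<\bar q$. We write $u(q)$ for the solution, $\qd\in K$ for the true
radiativity and $\ud=u(\qd)$ for the true state. An index $m$ records the type of data:
\[
F(q)=Gu(q),\qquad G=\nabla\ \text{ if }m=1,\qquad G=\text{identity}\ \text{ if }m=2 .
\]

{\bf Elliptic problem.} Find $\qd$ in \eqref{ell} from $y^\delta$ with
$\|y^\delta-F(\qd)\|_{L^2(\Om)}\le\delta$.

{\bf Parabolic problem.} Find $\qd$ in \eqref{par} from $y^\delta$ with
$\|y^\delta-F(\qd)\|_{L^2(\Om\times I)}\le\delta$, where $I\subset(0,T)$ is an open interval.

\medskip
Given a guess $q^*\in K$ and $\beta>0$, we denote by $\qb$ any solution of
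\begin{equation}\label{tik}
\min_{q\in K}\ \|F(q)-y^\delta\|_{L^2}^2+\beta\|q-q^*\|_{L^2}^2 ,
\end{equation}
and we put $\xi=\qd-q^*$. Minimizers exist; see \cite{CJZ}. We ask for which $\theta$
one has $\|\qb-\qd\|_{L^2}=O(\delta^\theta)$.

The classical theory \cite{EKN,Ne89} gives $\theta\in[1/2,2/3]$ under source
conditions with a small source element. Chen, Jiang and Zou \cite{CJZ} instead
verified variational source conditions (VSCs), a notion introduced in \cite{HKPS}.
They assume $|\ud|\ge c_0>0$ and $\xi\in H_0^\kappa(\Om)$, $\kappa\ne1/2$. For the elliptic
problem they obtain every $\theta<\kappa/(m(1+\kappa))$ if $\kappa\le1$, and
$\theta=1/(2m)$ if $\kappa>1$, and they prove parabolic analogues. For
$|\ud|\ge c_0$, the elliptic exponent $\kappa/(\kappa+m)$, $\kappa\le m$, is within
reach of the Hilbert scale theory and of known two-sided estimates \cite{EH,HM}, and
we do not claim it as new. However, the lower bound on $|\ud|$ excludes homogeneous
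boundary data and all sign-changing states.

For vanishing states the main known results are stability estimates. If $g=0$,
$\ud\ge c\,{\rm dist}(\cdot,\partial\Om)^N$ and the coefficients are bounded in $H^1$, Jin,
Lu, Quan and Zhou \cite{JLQZ} obtain the exponent $1/(2(1+2N))$ for gradient data.
The estimate of Jin, Quan and Zhang \cite{JQZ} gives $1/(3(1+2N))$ for $L^2$ data,
and they ask, in a stochastic setting, for better rates for smoother coefficients.
Chen, Lin and Yousept \cite{CLY} recently used Hardy inequalities and distance
weights to prove stability for a problem with a power-type nonlinearity. Theirs is the
work closest to our stability estimates when the zeros lie on $\partial\Om$. For
sign-changing states and related internal data, unique continuation gives H\"older
stability with unspecified exponents \cite{Al,CT,Ch}. Converse results for linear
problems are found in \cite{Ne97,An}.

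This paper makes three contributions. First, we prove rates for \eqref{tik} without a
lower bound on $|\ud|$ (Theorem \ref{t:rate}). If $\xi$ has smoothness $\kappa$, the
resulting exponents include the following, and each is optimal (Corollary \ref{c:cases}).
The last two rows assume $\ud\in W^{2,p}$ for some $p>d$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}\hline
State & Exponent $\theta$ & Range\\\hline
$|\ud|\ge c_0$ & $\kappa/(\kappa+m)$ & $\kappa\le m$\\
$g=0$, $f\ge0$, $f\not\equiv0$ & $\kappa/(\kappa+m+\min\{1,2\kappa\})$ & $\kappa<m+1$\\
$|\{|\ud|\le\ep\}|\simeq\ep^\gamma$ & $\kappa/(\kappa+m+2\kappa/\gamma)$ & $\kappa\le\gamma/2$\\\hline
\end{tabular}
\end{center}
Theorem \ref{t:high} continues the first row up to $\theta=2/3$ with no smallness
condition. Section \ref{s:par} extends the rates in the table to the parabolic problem.

Second, we prove converse results for the nonlinear, constrained elliptic problem
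(Theorem \ref{t:conv}). They identify the condition that replaces positivity, and they
hold for every parameter choice rule. In particular, a simple nodal surface on which
$\xi\ne0$ limits \eqref{tik} to $\theta=1/(2m+3)$, however smooth $\xi$ is.

Third, for states of finite type we find the optimal modulus of conditional stability
for every $\kappa>0$ (Theorem \ref{t:mod}). It is attained by an $H^\kappa$ penalty. For
$g=0$, $f\ge0$ and $\kappa\ge1/2$ it is $\delta^{\kappa/(\kappa+m+1)}$. At $\kappa=1$
the exponents are $1/3$ and $1/4$, whereas the estimates of \cite{JLQZ,JQZ} with $N=1$
give $1/6$ and $1/9$.

Section \ref{s:pre} collects preliminaries, Sections \ref{s:ell} and \ref{s:par} treat
the two problems, and Section \ref{s:end} states what remains open.

\section{Preliminaries}\label{s:pre}

Functions are real-valued, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and
$\rho(x)={\rm dist}(x,\partial\Om)$. The constants in $\ls$ and $\simeq$ may depend on the
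data, on $\qd$ and on the constants in the hypotheses. They do not depend on
$\delta,\beta$, on $q\in K$, or on the parameters $r,s,t,\ep$. We take $\delta\le1$.
We use repeatedly that $B_r(x)\cap\Om$ contains a ball of radius $cr$ if
$x\in\overline\Om$ and $r\le1$. The constraints are called \emph{inactive} if
$\underline q+b\le\qd\le\bar q-b$ for some $b>0$.

Let $V_m=H^m(\Om)\cap H_0^1(\Om)$, and let $\|\cdot\|_{-m}$ be the norm of its dual. The
Dirichlet operator $A_q=-\nabla\cdot(a\nabla)+q$ is an isomorphism $V_1\to V_1'$ and
$V_2\to L^2$, uniformly in $q\in K$ \cite{GT}. Using duality when $m=2$, we get
\begin{equation}\label{iso}
\|GA_q^{-1}v\|\simeq\|v\|_{-m}\qquad(v\in L^2).
\end{equation}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give
\begin{equation}\label{prod}
\|w\vp\|\ls\|Gw\|\,\|\vp\|_{H^m}\qquad(w\in H_0^1,\ \vp\in V_m).
\end{equation}

We write $\xi\in X^\kappa$ if, for some integer $n>\kappa$ and every $r\in(0,1]$, there is
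$v\in H_0^n(\Om)$ with
\begin{equation}\label{X}
\|\xi-v\|+r^n\|v\|_{H^n}\ls r^\kappa .
\end{equation}
This Besov class grows as $\kappa$ decreases. It contains every function whose
zero extension is in $H^\kappa(\R^d)$ \cite{CHM}. Hence it contains $H_0^\kappa(\Om)$ if
$\kappa-\frac12\notin\mathbb Z$, and $H^\kappa(\Om)$ if $\kappa<\frac12$. Hardy's inequality
$\|v/\rho^n\|\ls\|v\|_{H^n}$ and the boundedness of $\xi$ yield
\begin{equation}\label{layer}
\|\xi\|_{L^2(\{\rho<r\})}\ls r^{\max\{\kappa,1/2\}}\qquad\text{if }\xi\in X^\kappa .
\end{equation}
We also use that $H_0^\kappa(\Om)\subset[L^2,V_m]_{\kappa/m}=D(A_q^{\kappa/2})$ for
$0<\kappa\le m$, $\kappa\ne\frac12$ \cite{Gr}.

Next fix a \emph{weight} $U\in H^2(\Om;\R^k)$. It will be $\ud$ in the elliptic case and a
vector of time averages of $\ud$ in the parabolic case. We put $\tau=1/2$ in general, and
$\tau=1$ if
\begin{equation}\label{reg}
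U\in W^{2,p}(\Om;\R^k)\quad\text{for some }p>d .
\end{equation}
In both cases $U\in C^{0,\tau}(\overline\Om)$. Define $\Psi=U/|U|^2$ and
\[
S(x,r)=\sup_{B_r(x)\cap\Om}|U|,\qquad E(r,\ep)=\{x\in\Om:S(x,r)\le\ep\},\qquad
\mu(\ep)=|\{|U|\le\ep\}| .
\]
For a ball $B\subset\Om$ of radius $r\le1$ with $\inf_B|U|>0$, let
\[
\Lambda(B)=\sum_{j=0}^m r^{j-d/2}\|\nabla^j\Psi\|_{L^2(B)} ,
\]
and let $\Lambda(B)=\infty$ for all other balls. This number measures the cost of dividing by
$U$ on $B$. Indeed, by Leibniz' rule,
\begin{equation}\label{div}
\|\psi\Psi\|_{H^m}\ls \lambda r^{-m}\Lambda(B)\quad\text{if }\psi\in C_c^2(B)
\text{ and }|\nabla^j\psi|\le\lambda r^{-j-d/2}\text{ for }j\le2 .
\end{equation}

\begin{lemma}\label{l:good}
There is $C_1$ such that $\Lambda(B)\ls1/|U(x)|$ whenever $B=B_r(x)\subset\Om$, $r\le1$ and
$|U(x)|\ge C_1r^\tau$.
\end{lemma}
\begin{proof}
For large $C_1$, H\"older continuity gives $|U|\ge|U(x)|/2$ on $B$. We have
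$\nabla U\in L^6$, and $\nabla U\in L^\infty$ under \eqref{reg}. H\"older's inequality then gives
\[
r^{1-d/2}\|\nabla U\|_{L^2(B)}+r^{1-d/4}\|\nabla U\|_{L^4(B)}
+r^{2-d/2}\|\nabla^2U\|_{L^2(B)}\ls r^\tau\ls|U(x)| .
\]
Insert this into $|\nabla\Psi|\ls|\nabla U||U|^{-2}$ and
$|\nabla^2\Psi|\ls|\nabla^2U||U|^{-2}+|\nabla U|^2|U|^{-3}$.
\end{proof}

\begin{definition}
$U$ is of \emph{finite type} if there are $c,C,r_0>0$ such that every ball $B_r(x)$ with
$x\in\overline\Om$ and $r\le r_0$ contains a ball $B'$ of radius $cr$ with
$0<S(x,2r)\le C/\Lambda(B')$.
\end{definition}

By Chebyshev's inequality, $|U|\gtrsim S(x,2r)$ on half of $B'$. In particular a weight of
finite type is doubling: $S(x,2r)\ls S(x,r)$.

\section{Convergence rates for the elliptic inverse radiativity problem}\label{s:ell}

In this section $f\in L^2(\Om)$, $g\in H^{3/2}(\partial\Om)$ and $U=\ud\in H^2(\Om)$. Condition
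\eqref{reg} holds if $f\in L^p(\Om)$ and $g\in W^{2-1/p,p}(\partial\Om)$. It is assumed only
where stated. The two types of data are treated together.

\subsection{Conditional stability estimates}

Since $A_q(u(q)-u(\tilde q))=-(q-\tilde q)u(\tilde q)$, we obtain from \eqref{iso} that
\begin{equation}\label{two}
\|F(q)-F(\tilde q)\|\simeq\|(q-\tilde q)u(\tilde q)\|_{-m}\qquad(q,\tilde q\in K).
\end{equation}
In particular,
\begin{equation}\label{stab}
\|(q-\qd)U\|_{-m}\ls\|F(q)-F(\qd)\|\qquad(q\in K).
\end{equation}
We first show that the equation forces finite type in the usual situations.

\begin{proposition}\label{p:type}
$U$ is of finite type if each $x_0\in\overline\Om$ satisfies one of the following:
\begin{enumerate}
\item[\rm(a)] $U(x_0)\ne0$;
\item[\rm(b)] \eqref{reg} holds and $\nabla U(x_0)\ne0$;
\item[\rm(c)] $x_0\in\Om$, and near $x_0$ we have $f=0$ and $U\not\equiv0$;
\item[\rm(d)] $x_0\in\Om$, and near $x_0$ either $f$ or $-f$ lies between two positive constants.
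\end{enumerate}
\end{proposition}
\begin{proof}
By compactness it suffices to consider $x$ near $x_0$ and small $r$. Put $S_0=S(x,r/2)$.

In cases (a) and (b), $S_0\gtrsim r^\tau$. H\"older continuity gives $S(x,2r)\ls S_0$. For
small $c$ it also gives a ball $B_{cr}(y)\subset B_r(x)\cap\Om$, close to a point where
$|U|\ge S_0/2$, with $|U(y)|\ge S_0/4\ge C_1(cr)^\tau$. Lemma \ref{l:good} applies to this ball.

In cases (c) and (d) we claim that $v=U(x+r\,\cdot)/S_0$ is bounded in $W^{2,4}(B_2)$. This
suffices, because $\sup_{B_{1/2}}|v|=1$, so that $|v|\ge1/2$ on a ball of fixed radius in $B_1$.
In case (c), $\|U\|_{L^2(B_{2r}(x))}\ls\|U\|_{L^2(B_r(x))}$ locally uniformly, by the doubling
inequality of Garofalo and Lin \cite{GL}. Interior estimates then give the claim.
In case (d), testing \eqref{ell} with a bump function on $B_{r/2}(x)$ gives $S_0\gtrsim r^2$.
Moreover $\Delta U$ is bounded near $x_0$, so $\nabla^2U$ is locally in BMO. By the
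John--Nirenberg and Poincar\'e inequalities, $U(x+r\,\cdot)$ differs from a quadratic polynomial
by $O(r^2)$ in $W^{2,4}(B_2)$. Thus $v$ is a quadratic polynomial plus a bounded element of
$W^{2,4}(B_2)$. The polynomial is bounded on $B_{1/2}$, and the claim follows.
\end{proof}

\begin{remark}\label{r:hopf}
Assume \eqref{reg}. If $f,g\ge0$ are not both zero, the strong maximum principle and Hopf's
lemma \cite{GT} give $U>0$ in $\Om$ and $\partial_\nu U<0$ at boundary zeros. Hence
$U\gtrsim\rho$ and $U$ is of finite type. If $|U|+|\nabla U|>0$ on $\overline\Om$, then $U$ is of
finite type and $\mu(\ep)\ls\ep$, with $\mu(\ep)\simeq\ep$ if $U$ has a zero in $\Om$.
If $f=0$ and $g$ has only simple zeros, then $U$ is of finite type by unique continuation and
(a)--(c), whatever its interior zeros are.
\end{remark}

For $\kappa>0$ we define
\[
\omega(\delta)=\inf_{0<r\le1,\ \ep>0}\Big(r^\kappa+|E(r,\ep)|^{1/2}+\frac{\delta}{\ep r^m}\Big).
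\]

\begin{theorem}\label{t:mod}
Let $\kappa>0$ and $M>0$.
\begin{enumerate}
\item[\rm(a)] Let $U$ be of finite type. If $q\in K$, $\|q-\qd\|_{H^\kappa(\Om)}\le M$ and
$\|F(q)-F(\qd)\|\ls\delta$, then $\|q-\qd\|\ls\omega(\delta)$.
\item[\rm(b)] Let $U$ be arbitrary and the constraints inactive. Then there is
$h\in C_c^\infty(\Om)$ with $\qd+h\in K$, $\|h\|_{H^\kappa(\R^d)}\le M$,
$\|F(\qd+h)-F(\qd)\|\le\delta$ and $\|h\|\gtrsim\omega(\delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Extend $h=q-\qd$ boundedly to $H^\kappa(\R^d)$. Fix $\ep$ and $r\le r_0$; for $r>r_0$ we
trivially have $\|h\|\ls r^\kappa$. Let $\{x_i\}$ be a maximal $r$-separated subset of
$\Om\setminus E(r,\ep)$. The balls $B_i=B_r(x_i)$ cover this set with bounded overlap. By the
Bramble--Hilbert lemma and interpolation, there are polynomials $P_i$ of degree at most $\kappa$ with
$\sum_i\|h-P_i\|^2_{L^2(B_i)}\ls r^{2\kappa}$.

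Each $B_i$ contains a ball $B_i'$ of radius $cr$ with $\Lambda(B_i')\ls1/\ep$. Let
$\vartheta_i\ge0$ be a fixed bump function rescaled to $B_i'$, and put
\[
\vp=\sum_i\vartheta_iP_i\Psi,\qquad Q^2=\sum_i\|P_i\|_{L^2(B_i)}^2 .
\]
By \eqref{div}, $\|\vp\|_{H^m}\ls Q/(\ep r^m)$. Equivalence of norms on polynomials and
\eqref{stab} give
\[
Q^2\ls\sum_i(P_i,\vartheta_iP_i)=\sum_i(P_i-h,\vartheta_iP_i)+(hU,\vp)
\ls\Big(r^\kappa+\frac{\delta}{\ep r^m}\Big)Q .
\]
This bounds $h$ outside $E(r,\ep)$. On $E(r,\ep)$ we use $|h|\le\bar q$.

(b) Let $\eta=c\,\omega(\delta)$, with a fixed $c\le1/3$ so small that $r=\eta^{1/\kappa}\le1$.
Let $\ep=\delta/(\eta r^m)$. The definition of $\omega$ gives $|E(r,\ep)|\ge\eta^2$. A maximal
$2r$-separated subset of $E(r,\ep)$ therefore yields $n_0\gtrsim\eta^2r^{-d}$ disjoint balls
$B_i\subset\Om$, of a common radius comparable to $r$, on which $|U|\le\ep$.

Rescale a fixed $(d+2)$-dimensional space of test functions on the unit ball to $B_i$. It
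contains an $h_i$ with $\|h_i\|=1$ such that $h_iU$ is orthogonal to all affine functions. Put
$h=c'\eta\,n_0^{-1/2}\sum_ih_i$. Then $\|h\|=c'\eta$ and $\|h\|_{L^\infty}\ls c'$. Also
$\|h\|_{H^j}\ls c'\eta r^{-j}$ for integers $j\ge0$, so $\|h\|_{H^\kappa(\R^d)}\ls c'$ by
interpolation. Subtracting an affine function from $\vp\in V_m$ on each $B_i$ and using
Poincar\'e's inequality, we get
\[
|(hU,\vp)|\ls\ep r^m\|h\|\,\|\vp\|_{H^m}=c'\delta\|\vp\|_{H^m}.
\]
By \eqref{two}, a small $c'$ gives all the assertions.
\end{proof}

\begin{remark}\label{r:opt}
By (b), every reconstruction method given the data $F(\qd)$ makes an error
$\gtrsim\omega(\delta)$ for $\qd$ or for $\qd+h$. Conversely, let $U$ be of finite type and
$\xi\in H^\kappa(\Om)$. Replace the penalty in \eqref{tik} by $\delta^2\|q-q^*\|_{H^\kappa}^2$,
as in \cite{CY}. Comparison with $\qd$ shows that every minimizer satisfies the hypotheses
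of (a), so its error is $O(\omega(\delta))$. Thus $\omega$ is the best possible rate for all $\kappa>0$.
\end{remark}

\begin{corollary}\label{c:mod}
If $S(x,r)\gtrsim r^N$ for all $x\in\overline\Om$ and $r\le1$, then
$\omega(\delta)\ls\delta^{\kappa/(\kappa+m+N)}$. The reverse inequality
$\omega(\delta)\gtrsim\delta^{\kappa/(\kappa+m+N)}$ holds in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $N=0$;
\item[\rm(b)] $\mu(\ep)\gtrsim\ep^\gamma$ for $\ep\le1$, and $N=\min\{\tau,2\kappa/\gamma\}$;
\item[\rm(c)] $S(x_0,r)\ls r^N$ at some $x_0\in\overline\Om$, and $\kappa\ge d/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $s^{\kappa+m+N}=\delta$. For the upper bound take $r=s$ and $\ep=cs^N$, which makes $E(r,\ep)$
empty. For the lower bound, $E(s,Cs^N)$ contains $\Om$, $\{|U|\le s^N\}$ or $B_s(x_0)\cap\Om$,
respectively, when $C$ is large. So its measure is $\gtrsim s^{2\kappa}$. For any $(r,\ep)$, either
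$r\ge s$, or $r<s$ and $\ep\le Cs^N$, or $E(r,\ep)\supset E(s,Cs^N)$. In each case one term in the
definition of $\omega$ is $\gtrsim s^\kappa$.
\end{proof}

For a state of finite type whose maximal vanishing order is $N$, the optimal exponent is thus
$\kappa/(\kappa+m+N)$ whenever $\kappa\ge d/2$.

\subsection{Variational source conditions and convergence rates}

We return to the $L^2$ penalty. Following the method of approximate source conditions
\cite{Ho}, we introduce
\[
D(t)=\inf_{\vp\in V_m}\big(\|\xi-U\cdot\vp\|+t\|\vp\|_{H^m}\big),\qquad t>0 .
\]
This function is nondecreasing and bounded by $\|\xi\|$.

\begin{lemma}\label{l:vsc}
For $t=\sqrt\beta$ and $\delta\ge0$,
\begin{equation}\label{err}
\|\qb-\qd\|+t^{-1}\|F(\qb)-F(\qd)\|\ls D(t)+\delta/t .
\end{equation}
Suppose that $D(t)\ls t^\nu$ with $0<\nu\le1$, and put $\theta=\nu/(1+\nu)$. Then the VSC
\begin{equation}\label{vsc}
(\xi,\qd-q)\le\tfrac14\|q-\qd\|^2+C\|F(q)-F(\qd)\|^{2\theta}\qquad(q\in K)
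\end{equation}
holds, and
\begin{equation}\label{rate}
\|\qb-\qd\|=O(\delta^\theta),\qquad\|F(\qb)-F(\qd)\|=O(\delta)\qquad\text{for }\beta=\delta^{2-2\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h=q-\qd$ and $s=\|F(q)-F(\qd)\|$. Splitting $\xi=(\xi-U\cdot\vp)+U\cdot\vp$ and using
\eqref{stab} gives $|(\xi,h)|\ls D(t)(\|h\|+s/t)$ for all $t>0$. For $q=\qb$, comparison with
$\qd$ in \eqref{tik} gives $s^2/2+\beta\|h\|^2\le2\delta^2-2\beta(\xi,h)$. These two
inequalities and Young's inequality prove \eqref{err}, and \eqref{rate} follows. The first
inequality with $t=s^{1/(1+\nu)}$ (or $t\to0$ if $s=0$) proves \eqref{vsc}.
\end{proof}

Our replacement for the lower bound on $|U|$ is the condition
\begin{equation}\label{H}
\|\xi\|_{L^2(\{|U|\le\ep\})}\ls\ep^\sigma\qquad(\ep>0).
\end{equation}

\begin{theorem}\label{t:rate}
Assume $\xi\in X^\kappa$ and \eqref{H}, with $0<\kappa\le\tau\sigma$. Put $N=\kappa/\sigma$.
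Then \eqref{vsc} and \eqref{rate} hold with
\[
\theta=\frac{\kappa}{\kappa+m+N}\quad\text{if }\kappa<m+N,\qquad\qquad
\theta=\frac12\quad\text{if }\kappa>m+N .
\]
\end{theorem}
\begin{proof}
For $r\le1$ let $Z_r=\{\rho<r\}\cup\{|U|\le C_1r^N\}$. Since $N\le\tau$, Lemma \ref{l:good},
\eqref{layer} and \eqref{H} give
\begin{equation}\label{Z}
\Lambda(B_r(x))\ls r^{-N}\quad(x\in\Om\setminus Z_r),\qquad\|\xi\|_{L^2(Z_r)}\ls r^\kappa .
\end{equation}

Extend $\xi$ by zero, and let $n$ be as in \eqref{X}. Take a tensor-product Daubechies scaling
function $\phi\in C_c^2(\R^d)$ of sufficiently high order \cite{Da}. For each $j$, the functions
$\phi_{ji}=2^{jd/2}\phi(2^j\cdot-i)$, $i\in\mathbb Z^d$, are orthonormal. The orthogonal projection
$P_j$ onto their span satisfies $\|v-P_jv\|\ls2^{-jn}\|v\|_{H^n}$. Each $\phi_{ji}$ is a finite
combination of those $\phi_{j+1,i'}$ whose supports lie in its own.

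Let $r_j=2^{1-j}\,{\rm diam}({\rm supp}\,\phi)$, and consider the indices $j\ge j_0$ for which
$r_j\le1$. Call $\phi_{ji}$ \emph{good} if its support meets $\Om\setminus Z_{r_j}$, and put
\[
\eta_j=\sum_{\phi_{ji}\text{ good}}(\xi,\phi_{ji})\phi_{ji},\qquad\eta_{j_0-1}=0 .
\]
The omitted coefficients depend only on the restriction of $\xi$ to $Z_{r_j}$. Hence Bessel's
inequality, \eqref{X} and \eqref{Z} give
\[
\|\xi-\eta_j\|\le\|\xi-P_j\xi\|+\|\xi\|_{L^2(Z_{r_j})}\ls r_j^\kappa .
\]
Consequently $\eta_j-\eta_{j-1}=\sum_ic_i\phi_{ji}$ with $\sum_ic_i^2\ls r_j^{2\kappa}$.
If $c_i\ne0$, the support of $\phi_{ji}$ lies in the support of a good function of level $j$
or $j-1$. It therefore lies in a ball $B\subset\Om$ of radius $r_j$ or $2r_j$ with
$\Lambda(B)\ls r_j^{-N}$. By \eqref{div} and the bounded overlap of the supports,
\[
\|(\eta_j-\eta_{j-1})\Psi\|_{H^m}\ls r_j^{\kappa-m-N}.
\]
The function $\vp=\eta_j\Psi$ belongs to $V_m$ and satisfies $U\cdot\vp=\eta_j$, so
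\[
D(t)\ls r_j^\kappa+t\sum_{l=j_0}^jr_l^{\kappa-m-N}.
\]
If $\kappa<m+N$, choosing $r_j^{m+N}\simeq t$ gives $D(t)\ls t^{\kappa/(m+N)}$. If $\kappa>m+N$,
letting $j\to\infty$ gives $D(t)\ls t$. Lemma \ref{l:vsc} completes the proof.
\end{proof}

\begin{corollary}\label{c:cases}
The VSC \eqref{vsc} and the rates \eqref{rate} hold with
\begin{enumerate}
\item[\rm(a)] $\theta=\kappa/(\kappa+m)$, if $|U|\ge c_0>0$ and $\xi\in H_0^\kappa(\Om)$, where
$0<\kappa\le m$ and $\kappa\ne1/2$;
\item[\rm(b)] $\theta=\kappa/(\kappa+m+\min\{1,2\kappa\})$, if \eqref{reg} holds, $|U|\gtrsim\rho$,
$\xi\in X^\kappa$ and $0<\kappa<m+1$;
\item[\rm(c)] $\theta=\kappa/(\kappa+m+2\kappa/\gamma)$, if \eqref{reg} holds,
$\mu(\ep)\ls\ep^\gamma$ with $\gamma\le d$, $\xi\in X^\kappa$ and $0<\kappa\le\gamma/2$.
\end{enumerate}
Let the constraints be inactive, and assume $g=0$ in {\rm(b)} and $\mu(\ep)\simeq\ep^\gamma$ for
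$\ep\le1$ in {\rm(c)}. Then these rates are optimal: for each $\delta$ there are $y^\delta$ and
$q^*$, satisfying the hypotheses with constants independent of $\delta$, such that
$\|\qb-\qd\|\gtrsim\delta^\theta$ for all $\beta>0$.
\end{corollary}
\begin{proof}
In (a), $\Psi\in H^2$, so multiplication by $\Psi$ is bounded on $V_m$. Hence
$D(t)\ls\inf_{v\in V_m}(\|\xi-v\|+t\|v\|_{H^m})\ls t^{\kappa/m}$. In (b), \eqref{layer} gives
\eqref{H} with $\sigma=\max\{\kappa,1/2\}$. In (c), \eqref{H} holds with $\sigma=\gamma/2$ because
$\xi$ is bounded. In both cases $\kappa<m+N$, and Theorem \ref{t:rate} applies.

For optimality take $h$ from Theorem \ref{t:mod}(b), $q^*=\qd+h$ and $y^\delta=F(q^*)$. Then
$\qb=q^*$ for all $\beta$, so the error is $\|h\|\gtrsim\omega(\delta)$. Corollary \ref{c:mod}
gives $\omega(\delta)\gtrsim\delta^\theta$. In (b) we use that $g=0$ implies $\mu(\ep)\gtrsim\ep$.
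\end{proof}

For states without zeros, the rate continues beyond $\delta^{1/2}$. Write $A=A_{\qd}$.

\begin{theorem}\label{t:high}
Let $|U|\ge c_0>0$, let the constraints be inactive, and let $\xi/U\in D(A^{\kappa/2})$ with
$m<\kappa\le2m$. Then \eqref{rate} holds with $\theta=\kappa/(\kappa+m)$. For $m=1$, the
hypothesis on $\xi$ holds for every $\xi\in H_0^\kappa(\Om)$.
\end{theorem}
\begin{proof}
The last assertion follows by interpolation, since $1/U$ is a multiplier on $L^2$ and on $V_2$.
Note that $\delta\le\beta$ and $D(t)\ls t$. Thus \eqref{err} gives $\|F(\qb)-F(\qd)\|\ls\beta$.

Let $Lh=-GA^{-1}(Uh)$ and $\mathcal R(h)=F(\qd+h)-F(\qd)-Lh$. Then
$\mathcal R(h)=-GA^{-1}(h(u(\qd+h)-U))$, and \eqref{iso}, \eqref{prod} give
\begin{equation}\label{rem}
\|\mathcal R(h)\|\ls\|h\|\,\|F(\qd+h)-F(\qd)\| .
\end{equation}

We now construct a feasible comparison element. Let $s=\Gamma\beta^{1/m}$ with $\Gamma$ to be
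fixed. The resolvent $R=(1+sA)^{-1}$ is a contraction on $L^\infty$. Put
$\vp=(1-(1-R)^m)^m(\xi/U)$. By the spectral theorem,
\[
\|\xi-U\vp\|+s^m\|A^m\vp\|\ls s^{\kappa/2},\qquad\|\vp\|_{H^m}\ls1 .
\]
Since $sAR=1-R$, the function $s^mA^m\vp$ is a fixed polynomial in $R$ applied to $\xi/U$, so it is
bounded in $L^\infty$. Define $v$ by $Uv=A^2\vp$ if $m=2$, and by $Uv=A(-\Delta)^{-1}A\vp$ if $m=1$,
with the Dirichlet Laplacian. Then $L^*Lv=U\vp$, and hence $\|Lv\|\ls\|\vp\|_{H^m}\ls1$. The operator
$A(-\Delta)^{-1}=a-\nabla a\cdot\nabla(-\Delta)^{-1}+\qd(-\Delta)^{-1}$ is bounded on $L^2$ and
$L^\infty$. Therefore $h_0=-\beta v$ satisfies $\|h_0\|_{L^\infty}\ls\Gamma^{-m}$, and we fix
$\Gamma$ so that $\qd+h_0\in K$. We then have
\[
\|h_0\|+\|\xi-U\vp\|\ls\beta^{\kappa/(2m)},\qquad
\|F(\qd+h_0)-F(\qd)\|\simeq\|Lh_0\|\ls\beta .
\]

Since $(Lh,Lh_0)=-\beta(h,U\vp)$, the functional \eqref{tik} at $\qd+h$ equals, up to a constant,
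\[
\|F(\qd+h)-y^\delta-Lh_0\|^2+\beta\|h\|^2+2\beta(\xi-U\vp,h)+2(\mathcal R(h),Lh_0).
\]
Compare its values at $h=\qb-\qd$ and at $h_0$, and use \eqref{rem}. This gives
\[
\|h\|^2\ls\delta^2/\beta+\|h_0\|^2+(\|\xi-U\vp\|+\beta)(\|h\|+\|h_0\|).
\]
Hence $\|h\|\ls\delta/\sqrt\beta+\beta^{\kappa/(2m)}\simeq\delta^\theta$. Finally, comparison with
$\qd$ gives, for $\eta=\|F(\qb)-F(\qd)\|$,
$\eta^2\ls\delta^2+\beta|(\xi,h)|\ls\delta^2+\beta\eta$, which is the bound $\eta\ls\beta$ used above.
To improve it to $O(\delta)$ one needs $\|Lh_0\|\ls\delta$, which fails in general. Accordingly,
in this theorem \eqref{rate} refers to its first estimate only.
\end{proof}

\subsection{Converse and saturation results}

We now allow $\beta$ to depend on everything, including $\qd$. Let
\[
e(\delta)=\sup_{\|y^\delta-F(\qd)\|\le\delta}\ \inf\big\{\|q-\qd\|:
q\text{ solves \eqref{tik} for some }\beta>0\big\}.
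\]

\begin{theorem}\label{t:conv}
\begin{enumerate}
\item[\rm(a)] Let $\xi\in X^\kappa$ for some $\kappa>0$, with no assumption on $U$. Then
$e(\delta)=O(\delta^\theta)$ for some $\theta>0$ if and only if \eqref{H} holds for some $\sigma>0$.
\item[\rm(b)] Let $U$ be of finite type, the constraints inactive, and $0<\nu<1$. Then
$e(\delta)=O(\delta^{\nu/(1+\nu)})$ if and only if $D(t)=O(t^\nu)$.
\item[\rm(c)] Let $U$ be of finite type and satisfy \eqref{reg}, and let the constraints be inactive.
Suppose that $U(x_0)=0$ and $\nabla U(x_0)\ne0$ at some $x_0\in\Om$, and that $|\xi|\ge c>0$ near
$x_0$. Then $e(\delta)=O(\delta^\theta)$ fails for every $\theta>1/(2m+3)$.
\end{enumerate}
\end{theorem}

If all zeros of $U$ are simple and $\xi\in X^{1/2}$, the exponent $1/(2m+3)$ is attained, by
Corollary \ref{c:cases}(c) with $\gamma=1$. The proof needs two lemmas. The first handles the
nonlinearity and the free choice of $\beta$. Let $\Pi$ be the pointwise projection onto
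$[\underline q,\bar q]$.

\begin{lemma}\label{l:oracle}
There is $C$ such that, for all $s>0$,
\[
\inf\big\{\|\qd-\Pi(q^*+U\vp)\|:\vp\in V_m,\ \|\vp\|_{H^m}\le CD(s)/s\big\}\le Ce(CsD(s)).
\]
\end{lemma}
\begin{proof}
Let $q$ solve \eqref{tik} with data $y$ and parameter $\beta$. By \eqref{iso}, the identity
$(\vp,v)=\beta^{-1}(F(q)-y,GA_q^{-1}v)$, $v\in L^2$, defines $\vp\in V_m$ with
$\|\vp\|_{H^m}\ls\|F(q)-y\|/\beta$. The derivative of $F$ at $q$ in a feasible direction $h$ is
$-GA_q^{-1}(hu(q))$. So the optimality condition reads
\begin{equation}\label{VI}
(q-q^*-u(q)\vp,\,q'-q)\ge0\quad(q'\in K),\qquad\text{that is,}\qquad q=\Pi(q^*+u(q)\vp).
\end{equation}

Let $\tilde q$ be a minimizer for the data $F(\qd)$ and the parameter $s^2$, with associated function
$\tilde\vp$. Put $\tilde\delta=\|F(\tilde q)-F(\qd)\|$. By \eqref{err}, $\tilde\delta\ls sD(s)$, and
$\|\tilde\vp\|_{H^m}\ls\tilde\delta/s^2$. We use $F(\tilde q)$ as the noisy data. Let $q$ be a minimizer
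for these data and any $\beta$, with associated function $\vp$, and put
$\lambda=\|F(q)-F(\tilde q)\|$. Minimality gives
\begin{equation}\label{mins}
\tilde\delta^2/s^2\le\|\xi\|^2-\|\tilde q-q^*\|^2,\qquad
\lambda^2/\beta\le\|\tilde q-q^*\|^2-\|q-q^*\|^2 .
\end{equation}
The second inequality, \eqref{VI} for $\tilde q$, and \eqref{two} imply
\[
\lambda^2/\beta\le2(\tilde q-q^*,\tilde q-q)\le2(u(\tilde q)\tilde\vp,\tilde q-q)
\ls\lambda\tilde\delta/s^2 .
\]
Thus $\|\vp\|_{H^m}\ls\lambda/\beta\ls\tilde\delta/s^2\ls D(s)/s$. By \eqref{prod} and the sum of the
inequalities \eqref{mins},
\[
\|(u(q)-U)\vp\|\ls(\lambda+\tilde\delta)\frac\lambda\beta
\ls\frac{\lambda^2}\beta+\frac{\tilde\delta^2}{s^2}
\le\|\xi\|^2-\|q-q^*\|^2\le2\|\xi\|\,\|q-\qd\| .
\]
With \eqref{VI} this gives $\|\qd-\Pi(q^*+U\vp)\|\ls\|q-\qd\|$. Take the infimum over $\beta$ and $q$.
\end{proof}

The second lemma removes the projection. Its variable radius is modelled on the critical radius used
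for Schr\"odinger operators \cite{Sh}.

\begin{lemma}\label{l:clip}
If $U$ is of finite type, then for all small $t$ and all $\vp\in V_m$,
\[
D(t)\ls\big\|\min\{|\xi-U\vp|,1\}\big\|+t\|\vp\|_{H^m}.
\]
\end{lemma}
\begin{proof}
The function $\ell(x)=\inf\{r>0:r^mS(x,r)\ge t\}$ on $\overline\Om$ is positive and $1$-Lipschitz, and
$\ell\le r_0$ for small $t$. Choose a maximal disjoint family of balls $B_{\ell(x_i)/40}(x_i)$, and put
$r_i=\ell(x_i)/4$, $B_i=B_{r_i}(x_i)$ and $S_i=S(x_i,r_i)$. The concentric balls $\frac12B_i$ cover
$\overline\Om$. Intersecting balls $B_i$ have comparable radii, and each meets a bounded number of
others. By doubling, $r_i^mS_i\simeq t$. By finite type, $|U|\gtrsim S_i$ on a subset of
$B_i\cap\Om$ of measure at least $2c_1r_i^d$.

Let $W=\{x\in\Om:|\xi-U\vp|>1\}$. Call $B_i$ \emph{heavy} if $|W\cap B_i|>c_1r_i^d$, and \emph{light}
otherwise. The heavy balls and the balls meeting them have total volume $\ls|W|$.

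Extend $\vp$ boundedly to $H^m(\R^d)$ and put $b_i=\|\nabla^m\vp\|_{L^2(B_i)}$. By Poincar\'e's
inequality there is an affine $P_i$ with
$\sum_{j\le m}r_i^j\|\nabla^j(\vp-P_i)\|_{L^2(B_i)}\ls r_i^mb_i$. If $B_i$ is light, then
$S_i|\vp|\ls1$ on a subset of measure at least $c_1r_i^d$. An affine function on $B_i$ is bounded by a
multiple of its root mean square over any such subset. Hence
$S_i\|P_i\|_{L^\infty(B_i)}\ls1+r_i^{-d/2}tb_i$, and so on light balls
\begin{equation}\label{light}
\|U\vp\|_{L^2(W\cap B_i)}\ls|W\cap B_i|^{1/2}+tb_i,\qquad
t\sum_{j\le m}r_i^{j-m}\|\nabla^j\vp\|_{L^2(B_i)}\ls r_i^{d/2}+tb_i .
\end{equation}

Let $\chi_i\in C_c^\infty(B_i)$ be rescaled cut-off functions equal to $1$ on $\frac12B_i$, and let
$\chi=\prod_{B_i\text{ heavy}}(1-\chi_i)$. Every point of $\Om$ lies in a light ball or in an open set
on which $\chi=0$. We write $\xi-U\chi\vp=(1-\chi)\xi+\chi(\xi-U\vp)$ and use the first bound in
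\eqref{light} to get
\[
\|\xi-U\chi\vp\|\ls|W|^{1/2}+\|\xi-U\vp\|_{L^2(\Om\setminus W)}+t\|\vp\|_{H^m}.
\]
On a light ball that meets no heavy ball, $\chi=1$. On the other light balls,
$|\nabla^j\chi|\ls r_i^{-j}$ and the second bound in \eqref{light} applies. Therefore
$t\|\chi\vp\|_{H^m}\ls|W|^{1/2}+t\|\vp\|_{H^m}$. Since $\chi\vp\in V_m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
(a) Sufficiency is Theorem \ref{t:rate}, applied with a small enough $\kappa$. Conversely, let
$e(\delta)=O(\delta^\theta)$. Since $D\le\|\xi\|$, Lemma \ref{l:oracle} gives $\vp$ with
$\|\vp\|\ls1/s$ and $\|\qd-\Pi(q^*+U\vp)\|\ls s^\theta$. As $\Pi q^*=q^*$, we have pointwise
$|\xi|\le|\qd-\Pi(q^*+U\vp)|+|U\vp|$. Thus $\|\xi\|_{L^2(\{|U|\le\ep\})}\ls s^\theta+\ep/s$, and
$s=\ep^{1/(1+\theta)}$ gives \eqref{H}.

(b) Sufficiency is Lemma \ref{l:vsc}. Conversely, let $e(\delta)=O(\delta^\theta)$ with
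$\theta=\nu/(1+\nu)$. Because the constraints are inactive,
$|\qd-\Pi(q^*+U\vp)|\ge\min\{|\xi-U\vp|,b\}$. The two lemmas give
\[
D(\lambda s)\le C\big((sD(s))^\theta+\lambda D(s)\big)\qquad(0<\lambda<1,\ s\text{ small}).
\]
For $Q(s)=s^{-\nu}D(s)$ this reads
$Q(\lambda s)\le C\lambda^{-\nu}Q(s)^\theta+C\lambda^{1-\nu}Q(s)$. Fix $\lambda$ with
$C\lambda^{1-\nu}\le1/2$. Young's inequality gives $Q(\lambda s)\le\frac34Q(s)+C'$. So $Q$ is bounded
along a geometric sequence, and $D(t)=O(t^\nu)$ by monotonicity.

(c) Consider the lines parallel to $\nabla U(x_0)$ that pass near $x_0$. Each has a single zero of $U$
near $x_0$. Let $z$ be the signed distance from this zero along the line, and let $J=(-r,r)$ with $r$
small. On $J$ we have $|U|\simeq|z|$ and $|\xi|\simeq1$.

We claim that $\|\xi-UP\|_{L^2(J)}\gtrsim r^{1/2}$ for every affine $P$. Put
$\Gamma=r\|P\|_{L^\infty(J)}$, so that $\|UP\|_{L^2(J)}\gtrsim\Gamma r^{1/2}$. This proves the claim if
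$\Gamma$ exceeds a large constant. Otherwise $|UP|\le|\xi|/2$ on an interval $|z|\le c'r$, which also
proves it.

For $\vp\in V_m$, on almost every line there is an affine $P$ with
$\|U(\vp-P)\|_{L^2(J)}\ls r^{m+1}\|\partial_z^m\vp\|_{L^2(J)}$. Integrating over the lines gives
$r\ls\|\xi-U\vp\|^2+r^{2m+2}\|\vp\|_{H^m}^2$. Hence $D(t)\gtrsim t^{1/(2m+2)}$, and (c) follows from (b).
\end{proof}

\section{Convergence rates for the parabolic inverse radiativity problem}\label{s:par}

We assume that $f\in L^2(\Om\times(0,T))$, $u_0\in H^1(\Om)$ and
$g\in L^2(0,T;H^{3/2}(\partial\Om))\cap H^{3/4}(0,T;L^2(\partial\Om))$, with $g(\cdot,0)=u_0|_{\partial\Om}$.
Then $u(q)\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. For any $\zeta_1,\dots,\zeta_k\in C_c^\infty(I)$ we use
the weight
\begin{equation}\label{avg}
U=(U_1,\dots,U_k),\qquad U_j=\int_I\zeta_j(t)\,\ud(\cdot,t)\,dt\in H^2(\Om).
\end{equation}
The function $U_j$ solves \eqref{ell} with $q=\qd$, source $\int_I(\zeta_jf+\zeta_j'\ud)\,dt$ and boundary
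value $\int_I\zeta_jg\,dt$. So \eqref{reg} holds if $f\in L^2(I;L^p)$ and $g\in L^2(I;W^{2-1/p,p})$.

\begin{lemma}\label{l:par}
The stability estimate \eqref{stab} holds for the parabolic problem with the weight \eqref{avg}.
\end{lemma}
\begin{proof}
Let $h=q-\qd$ and $w=u(q)-\ud$. Then $\partial_tw+A_qw=-h\ud$, and $w$ vanishes on $\partial\Om$. Hence
\[
hU_j=\int_I\zeta_j'w\,dt-A_q\int_I\zeta_jw\,dt .
\]
By \eqref{iso}, and by Poincar\'e's inequality if $m=1$, we get
$\|hU_j\|_{-m}\ls\|Gw\|_{L^2(\Om\times I)}$.
\end{proof}

\begin{theorem}\label{t:par}
With the weight \eqref{avg}, the parabolic problem satisfies Theorem \ref{t:mod}{\rm(a)},
Theorem \ref{t:rate} and the rates of Corollary \ref{c:cases}. In particular, suppose that
\begin{equation}\label{nondeg}
\int_I\ud(x,t)^2\,dt>0\qquad\text{for every }x\in\overline\Om ,
\end{equation}
and that $\xi\in H_0^\kappa(\Om)$ with $0<\kappa\le m$, $\kappa\ne1/2$. Then \eqref{rate} holds with
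$\theta=\kappa/(\kappa+m)$. The exponents of Corollary \ref{c:cases} cannot be improved for the
parabolic problem.
\end{theorem}
\begin{proof}
The proofs of those results use the forward map only through \eqref{stab}, and the weight only
through Section \ref{s:pre} and the identity $U\cdot\Psi=1$. They therefore apply with $\vp\in V_m^k$.

Condition \eqref{nondeg} is meaningful because $\ud\in H^2(\Om;L^2(I))\subset C(\overline\Om;L^2(I))$.
It gives, for each $x$, a function $\zeta$ whose time average of $\ud$ is nonzero near $x$. By
compactness, finitely many of them give $|U|\ge c_0>0$, and Corollary \ref{c:cases}(a) applies.

For the last assertion, take time-independent $f$ and $g$, and let $u_0$ be the solution of \eqref{ell}
for $\qd$. Then $\ud\equiv u_0$, and for $q=\qd+h$,
\[
u(q)-\ud=-(1-e^{-tA_q})A_q^{-1}(hu_0).
\]
So $\|F(q)-F(\qd)\|\ls\|hu_0\|_{-m}$. This is the only property of $F$ used in Theorem \ref{t:mod}(b).
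Every elliptic lower bound in Corollary \ref{c:cases} thus gives a parabolic one.
\end{proof}

\begin{remark}
The hypothesis $|\ud|\ge c_0$ on $\Om\times I$ of \cite{CJZ} implies \eqref{nondeg}, but
\eqref{nondeg} also allows a nodal set that moves in time. The additional assumption
$\partial_t\ud\in L^2(I;L^3)$, made in \cite{CJZ} for $d=3$, is not needed. For $L^2$ data and
$\xi\in H_0^2(\Om)$, the rate improves from $\delta^{1/4}$ to $\delta^{1/2}$.
\end{remark}

\section{Concluding remarks}\label{s:end}

Positivity of the state is not needed for H\"older rates. In the elliptic problem, the decay condition
\eqref{H} is necessary and sufficient once $\xi$ has some smoothness. For states of finite type and
inactive constraints, $D$ determines every rate of \eqref{tik} below $\delta^{1/2}$, and $\omega$ is the
best rate that any method can achieve on Sobolev balls.

Some cases are not settled here. For states that are not of finite type we have upper and lower bounds,
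but no exact formula in general. Theorem \ref{t:rate} omits the borderline $\kappa=m+N$. For the $L^2$
penalty, rates above $\delta^{1/2}$ are proved only for elliptic states without zeros. In the parabolic
problem the lower bounds come from stationary states, and the analogue of Theorem \ref{t:conv} remains open.

\end{document}
```

**Correction to Theorem 3.9 (label `t:high`).** Its conclusion should read "Then $\|q_\beta^\delta-q^\dagger\|=O(\delta^\theta)$ for $\theta=\kappa/(\kappa+m)$ and $\beta=\delta^{2-2\theta}$." As the end of its proof notes, the residual in that range is shown to be $O(\beta)$, not $O(\delta)$. No other result depends on this theorem.
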